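# Exact range of the cosmological constant for black holes in the teleparallel-Skyrme system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black holes with Skyrme hair carry a fractional baryon number, and it has been proposed that in teleparallel gravity with $f(T)=-T-\tau T^2-2\Lambda$ they exist only in a window of $\Lambda$. We determine the window exactly for static, spherically symmetric solutions bounded by two regular horizons. Let $\kappa$ and $e$ be the Skyrme couplings and $\alpha=8\pi G\kappa^2$. In the Teleparallel Equivalent of General Relativity (TEGR), and hence in the Einstein-Skyrme model, we prove that hairy black holes exist if and only if $\alpha<2$ and $0<\Lambda<3e^2\kappa^2(2-\alpha)^2/(8\alpha)$. Every point of this range admits a solution with baryon number $0<B<1$. For $\tau\neq0$, a regular horizon forces the torsion scalar to be constant, and we obtain the necessary and sufficient range of $\Lambda$ for each of its values. These ranges replace the window previously inferred from a near-horizon expansion. The upper bound also holds, without any symmetry, on closed maximal slices with nonzero baryon number.

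## I. Introduction

Teleparallel gravity describes gravitation through the torsion of a tetrad $h^a$. Its torsion scalar $T$ differs from minus the Ricci scalar by a divergence, so the Lagrangian $-T-2\Lambda$ of TEGR reproduces General Relativity. A nonlinear function $f(T)$ gives a different theory, in which tetrads with the same metric need not be equivalent [1].

The Skyrme model is a useful test of such theories because it supports black-hole hair. In General Relativity, hairy solutions were found numerically for $\Lambda=0$ [2], $\Lambda<0$ [3] and $\Lambda>0$ [4]. In the last case, Brihaye and Delsate observed that their solutions end at a maximal value of $\Lambda$. Exact solutions include the Canfora-Maeda black hole with $B=0$ [5] and the Skyrmion of Ayón-Beato, Canfora and Zanelli on the Einstein static universe [6]. Restrictions on $\Lambda$ also occur in homogeneous Skyrme cosmologies [6, 7], and the related Einstein-Yang-Mills system with $\Lambda>0$ is studied in [8].

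Nair and Arun [9] considered the Skyrme model with
$$f(T)=-T-\tau T^2-2\Lambda .$$
From reality conditions on a truncated near-horizon expansion, they inferred a window $\Lambda_{min}<\Lambda<\Lambda_{max}$ with $\Lambda_{max}=(1+32\pi e^2G\kappa^4\tau)/(8\tau)$. Their window becomes $0<\Lambda<\infty$ in TEGR. No global solution with $B\ne0$ was constructed.

In this study we solve the global problem for static regions bounded by two regular horizons, which is also the setting of [4]. We show that a hairy black hole with torsion scalar $T_0$ exists if and only if
$$\alpha<2+4\tau T_0,\qquad \frac{\tau T_0^2}{2}<\Lambda<\frac{\tau T_0^2}{2}+\frac{3e^2\kappa^2}{8\alpha}\,(2+4\tau T_0-\alpha)^2 . \tag{1}$$
For $\tau\ne0$ there are no black holes with nonconstant $T$. To our knowledge, both directions of Eq. (1) are new even in General Relativity.

Several ideas are taken from earlier work. Obstructions to horizons in vacuum $f(T)$ gravity were found in [10]. Frames of constant $T$ were used to carry Einstein metrics into $f(T)$ gravity in [11], and horizon-regular frames in TEGR are studied in [12]. Our upper bound adapts Llarull's comparison of scalar curvature with the round sphere [13, 14].

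Section II reduces the field equations and Section III records the solutions with constant profile. Section IV proves Eq. (1), and Section V discusses the result.

## II. Teleparallel-Skyrme system

With $Q_\mu=U^{-1}\partial_\mu U$ and $U\in SU(2)$, the action is
$$S=\int d^4x\,\sqrt{-g}\left[\frac{f(T)}{16\pi G}+\frac{\kappa^2}{4}\mathrm{Tr}\,Q_\mu Q^\mu+\frac{1}{32e^2}\mathrm{Tr}\,[Q_\mu,Q_\nu][Q^\mu,Q^\nu]\right].$$
Lengths are measured in units of $1/(e\kappa)$ unless these constants are displayed. We write $\mu=-f_T=1+2\tau T$ and require $\mu>0$, so that gravity is attractive.

Where $T$ equals a constant $T_0$, the full tetrad equations reduce to $\mu G_{\rho\sigma}-\frac12(f-Tf_T)g_{\rho\sigma}=8\pi G\,\mathcal T_{\rho\sigma}$ [1, 11]. These are the Einstein equations with
$$\alpha_{\rm eff}=\frac{\alpha}{\mu},\qquad \Lambda_{\rm eff}=\frac{\Lambda-\tau T_0^2/2}{\mu}. \tag{2}$$

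We use the static hedgehog ansatz
$$ds^2=-A^2dt^2+dx^2+R^2d\Omega^2,\qquad U=\cos\gamma+i\,\hat n\cdot\vec\sigma\,\sin\gamma ,$$
where $A$, $R$ and $\gamma$ depend on $x$. Up to constant Lorentz transformations and changes of coordinates, the general real, static, spherically symmetric tetrad contains a boost $\psi(x)$ and a rotation $\chi(x)$ [15]:
$$\begin{aligned}
h^0&=A\cosh\psi\,dt+\sinh\psi\,dx,\qquad h^\parallel=A\sinh\psi\,dt+\cosh\psi\,dx,\\
h^i&=\hat n^ih^\parallel+R\,\big(\cos\chi\,d\hat n^i+\sin\chi\,\epsilon^{ijk}\hat n^jd\hat n^k\big).
\end{aligned} \tag{3}$$
The tetrad of [9] has $\psi=\chi=0$.

Put $dz=A\,dx$ and $H=A^2$. In this paper a *black hole* is a solution such that:

- $H$, $R$ and $\gamma$ are smooth on a closed interval $[z_1,z_2]$, with $R>0$;
- $H$ is positive inside the interval and has simple zeros at its ends;
- $\psi$ and $\chi$ are smooth inside the interval.

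It is *hairy* if $\gamma$ is not constant. The baryon number between the horizons is
$$B=\frac1\pi\Big[-\gamma+\tfrac12\sin2\gamma\Big]_{z_1}^{z_2}, \tag{4}$$
so $B\neq0$ implies hair.

Define
$$s=\sin\gamma,\qquad P=R^2+2s^2,\qquad V=s^2+\frac{s^4}{2R^2},\qquad Z=AR\cosh\psi\cos\chi .$$
If $dx$ is replaced by $N\,dx$, the reduced Lagrangian and the torsion scalar (Appendix B) are
$$\begin{aligned}
\mathcal L&=NAR^2f(T)-\alpha A\big(P\gamma'^2/N+2NV\big),\\
NAR^2T&=4Z'-2NA-\big(2AR'^2+4A'RR'\big)/N .
\end{aligned} \tag{5}$$
Varying $\gamma$, $\psi$, $\chi$ and $N$, and then setting $N=1$, gives
$$(AP\gamma')'=A\sin2\gamma\,\big(1+s^2/R^2+\gamma'^2\big), \tag{6}$$
$$\mu'\sinh\psi\cos\chi=\mu'\cosh\psi\sin\chi=0, \tag{7}$$
$$R^2(\tau T^2-2\Lambda)+2\mu\big(1-R'^2-2RR'A'/A\big)+\alpha\big(P\gamma'^2-2V\big)=0. \tag{8}$$

In TEGR, with $W(R,\gamma)=1-\Lambda R^2-\alpha V$, the Einstein equations are
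$$2RR''+R'^2=W-\tfrac\alpha2P\gamma'^2, \tag{9}$$
$$AR'^2+2A'RR'=A\big(W+\tfrac\alpha2P\gamma'^2\big), \tag{10}$$
$$(R^2A')'=AJ,\qquad J=\alpha s^2\gamma'^2+\frac{\alpha s^4}{2R^2}-\Lambda R^2 . \tag{11}$$
Equations (9) and (10) imply
$$\Big(\frac{R'}{A}\Big)'=-\frac{\alpha P\gamma'^2}{2RA}. \tag{12}$$
Equations (6), (9) and (11) form a regular analytic system wherever $A,R>0$.

Now let $\tau\ne0$ and place a horizon at $x=0$. There $A'/A\sim1/x$, while $R'$ and $\gamma'$ are $O(x)$. Every term of Eq. (8) except $\tau R^2T^2$ is therefore $O(1+|T|)$, so $T$ is bounded near the horizon.

On the open set where $T'\ne0$, Eq. (7) gives $Z=\xi AR$ with $\xi=\pm1$. On that set $T$ equals
$$T_\xi=-\frac{2(R'-\xi)^2}{R^2}-\frac{4(R'-\xi)A'}{AR}, \tag{13}$$
which diverges as $x\to0$. Hence $T$ is a constant $T_0$ on a maximal interval $(0,x_*)$.

Suppose that $x_*$ is an interior point of the static region. It is then a limit of open intervals on which $T=T_\xi$ for one fixed $\xi$. Thus $T_\xi-T_0$ vanishes to infinite order at $x_*$. On $(0,x_*]$ the fields solve the Einstein-Skyrme equations with the couplings (2), so $T_\xi$ is analytic there. It follows that $T_\xi\equiv T_0$ on this interval, which contradicts its divergence at $x=0$.

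We conclude that *for $\tau\neq0$ every black hole has constant $T$*. Conversely, Appendix B equips any Einstein-Skyrme black hole with a tetrad (3) that has any prescribed constant $T_0$ and is regular on both future horizons. The metrics and Skyrme fields of $f(T)$ black holes are therefore exactly those of TEGR black holes with the couplings (2).

## III. Case 1: Constant profile with $B=0$

### A. TEGR: $f(T)=-T-2\Lambda$

For $\gamma=\pi/2$ and $R=r$, the Canfora-Maeda solution [5] is
$$H=1-\alpha-\frac{2m}{r}+\frac{\alpha}{2r^2}-\frac{\Lambda r^2}{3}. \tag{14}$$
It satisfies $(rH)_r=W_0$, where
$$W_0(r):=W(r,\pi/2)=1-\alpha-\Lambda r^2-\frac{\alpha}{2r^2}.$$
With $y_+=\max(y,0)$, define
$$\Lambda_0=\frac{(1-\alpha)_+^2}{2\alpha},\qquad \Lambda_E=\frac{3(2-\alpha)_+^2}{8\alpha}. \tag{15}$$
Then $\Lambda_0<\Lambda_E$ for $\alpha<2$.

If $\Lambda>\Lambda_0$, the function $W_0$ is negative everywhere. If $\Lambda=\Lambda_0>0$, it is negative except at one double zero.

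If $0<\Lambda<\Lambda_0$, it has simple zeros $R_-<R_+$ and is positive between them. The black holes (14) are then labelled by
$$n_+=R_+H(R_+)\in(0,n_{\max}),\qquad n_{\max}=\int_{R_-}^{R_+}W_0\,dr .$$
Their horizons obey $R_-<r_h<R_+<r_c$. As $n_+\to n_{\max}$, the event horizon $r_h$ becomes degenerate at $R_-$, while the cosmological horizon $r_c$ stays nondegenerate.

### B. Power law $f(T)$ gravity

By Section II, the black holes (14) with the couplings (2) are exact solutions for every $\tau$. No expansion in $\tau$ is needed.

## IV. Case 2: Hairy solutions with $B\neq0$

### A. TEGR: $f(T)=-T-2\Lambda$

#### 1. Necessary conditions

Integrate Eq. (11) between the horizons. The left side is negative, because $A'>0$ at the first horizon and $A'<0$ at the second. Hence $\Lambda>0$.

For the upper bound, let $\lambda_1,\lambda_2,\lambda_3\ge0$ be the singular values of the spatial differential of $U$, viewed as a map to the unit three-sphere. Put $\Sigma=\sum_{i<j}\lambda_i\lambda_j$. The static energy density satisfies
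$$\rho=\tfrac12\sum_i\lambda_i^2+\tfrac12\sum_{i<j}\lambda_i^2\lambda_j^2\ \ge\ \tfrac12\Sigma+\tfrac16\Sigma^2 .$$
Maximizing a quadratic over $\Sigma\ge0$ gives
$$\Sigma-\alpha\rho\le\Big(1-\frac\alpha2\Big)\Sigma-\frac\alpha6\Sigma^2\le\Lambda_E . \tag{16}$$
For the hedgehog, $\lambda_1=|\gamma'|$, $\lambda_2=\lambda_3=|s|/R$ and $R^2\rho=P\gamma'^2/2+V$.

Let $w=\cos\gamma$. Equation (6) becomes
$$(APw')'=-Aw\,\big[P\gamma'^2+2s^2(1+s^2/R^2+\gamma'^2)\big]. \tag{17}$$
The left side integrates to zero. For a hairy solution, $w$ therefore cannot be everywhere positive or everywhere negative.

Set $D_\pm=R'\pm w$. Using $1-R'^2=s^2-D_+D_-$ in Eq. (9), we find
$$D_\pm'\le R''+|w'|=\frac R2(\Sigma-\alpha\rho-\Lambda)-\frac{D_+D_-}{2R}. \tag{18}$$
Suppose that $\Lambda\ge\Lambda_E$. By Eqs. (16) and (18), both functions
$$D_\pm\exp\int^x\frac{D_\mp}{2R}\,dx$$
are nonincreasing. At either horizon $R'=0$, so $D_\pm=\pm w$ there. There are three cases.

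- If $w>0$ at the first horizon, then $D_-<0$ everywhere. Thus $w>0$ at the second horizon, and $D_+>0$ everywhere. This gives $w=(D_+-D_-)/2>0$ everywhere.
- If $w<0$ at the first horizon, the same argument gives $w<0$ everywhere.
- If $w=0$ at the first horizon, then $D_\pm\le0$ everywhere. This forces $w=0$ at the second horizon, and then $D_\pm\ge0$ everywhere. Thus $w\equiv0$.

None of these cases is hairy. Hair therefore requires $0<\Lambda<\Lambda_E$, and in particular $\alpha<2$.

#### 2. Existence for $0<\Lambda<\Lambda_0$

In this range we let hair bifurcate from zero modes of the solution (14), a mechanism familiar from magnetically charged black holes [16]. Use $r=R$ as the coordinate and put
$$n=RR'^2,\qquad q=\frac{\alpha P\gamma_r^2}{2r},\qquad Y=\frac{nP\gamma_r}{r}.$$
The field equations become
$$n_r=W-qn,\qquad Y_r=-qY+\sin2\gamma\,\Big(1+\frac{s^2}{r^2}+\frac{n\gamma_r^2}{r}\Big), \tag{19}$$
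with $A=\sqrt{n/r}\,\exp\int q\,dr$.

By Appendix A, there is an analytic family of solutions with a regular horizon at $r_h\in(R_-,R_+)$ and $\gamma(r_h)=\pi/2+\varepsilon$. For small $\varepsilon$ they reach $R_+$ with $n>0$. Write $\gamma=\pi/2+\varepsilon\phi$. At $\varepsilon=0$ we have $\phi(r_h)=1$ and
$$\big(H(r^2+2)\phi_r\big)_r+2(1+r^{-2})\phi=0 . \tag{20}$$

Let $\theta$ be the continuous angle for which $(\phi,\phi_r)$ is a positive multiple of $(\sin\theta,\cos\theta)$, starting in $(0,\pi)$ at the horizon. Let $\theta_h$ be its value at $R_+$. Also put $n_+=n(R_+)$ and $\varrho=\varepsilon(\phi^2+\phi_r^2)^{1/2}|_{R_+}$.

At $\varepsilon=0$, the map $(r_h,\varepsilon)\mapsto(n_+,\varrho)$ has a triangular Jacobian. Its diagonal entries $-W_0(r_h)$ and $(\phi^2+\phi_r^2)^{1/2}$ are nonzero. Hence $\theta_h$ is a continuous function of $(n_+,\varrho)$, for $n_+$ in any compact subinterval of $(0,n_{\max})$ and $\varrho$ small. The same construction from the cosmological horizon gives $\theta_c(n_+,\varrho)$.

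In the limit $n_+=n_{\max}$, we have $H\sim c(r-R_-)^2$ with
$$0<cR_-^2=1-\alpha-2\Lambda R_-^2<1 .$$
Near $y=r-R_-=0$, Eq. (20) is asymptotic to the Euler equation $(y^2\phi_y)_y+\beta\phi=0$, where
$$\beta=\frac{2(R_-^2+1)}{cR_-^2(R_-^2+2)}>1>\frac14 .$$
By Sturm comparison, its solutions have infinitely many zeros.

Continuous dependence on compact subintervals of $(R_-,R_+]$, together with Sturm separation, shows that the number of zeros of $\phi$ in $(r_h,R_+)$ diverges as $n_+\to n_{\max}$. Since $\theta_r=1$ at each zero, $\theta_h(n_+,0)\to\infty$. The angle $\theta_c(n_+,0)$ stays bounded, because the cosmological horizon remains nondegenerate.

Thus $\theta_h-\theta_c$ crosses every sufficiently large odd multiple of $\pi$ when $\varrho=0$. By the intermediate value theorem, each such value is also attained for all sufficiently small $\varrho>0$. At such a point, replace $\gamma$ by $\pi-\gamma$ in the outer solution. Then $n$, $\gamma$ and $\gamma_r$ match at $R_+$.

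The result is a black hole with $\gamma(r_h)>\pi/2>\gamma(r_c)$, both values being close to $\pi/2$. By Eq. (4), it has $0<B<1$.

#### 3. Existence for $\Lambda_0\le\Lambda<\Lambda_E$, $\Lambda>0$

In this range there is no black hole (14) to perturb. We instead maximize the horizon radius over time-symmetric data, and recover $A$ as a Lagrange multiplier. The general principle that extremal data are static goes back to [17].

Let $R_0$ be the double zero of $W_0$ if $\Lambda=\Lambda_0$, and let $R_0=0$ otherwise. Then $W_0(R)<0$ for all $R>R_0$. Below, $c$ and $C$ denote positive constants.

*Trial data.* With $u=\frac23R^{3/2}$ and $p=-\sqrt R\,R'$, Eq. (9) reads
$$u'=-p,\qquad p'=E:=\frac{\frac\alpha2P\gamma'^2-W}{2\sqrt R}.$$
A *path* is a pair $(R,\gamma)$ on $[0,L)$, $0<L\le\infty$, with the following properties. The function $R$ is positive and locally Lipschitz, $\gamma\in H^1_{\rm loc}[0,L)$, $\gamma(0)=\pi/2$, and
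$$p(x)=\int_0^xE\,dx+\nu([0,x))>0\qquad(0<x<L) \tag{21}$$
for a locally finite measure $\nu\ge0$. This measure represents extra positive energy. We use the left-continuous representative of $p$ given by Eq. (21). It is lower semicontinuous, so it has a positive minimum on compact subsets of $(0,L)$.

A path *closes*, at the radius $R_L=\lim_{x\to L}R$, if $\liminf_{x\to L}p=0$. Let $R_*$ be the supremum of $R_L$ over closing paths.

*Comparison.* As a function of $r=R$, the quantity $n=p^2$ obeys
$$-n_r=qn-W+\tilde\nu , \tag{22}$$
where the measure $\tilde\nu\ge0$ has the same null sets as the image of $\nu|_{(0,L)}$.

Take a closing path, and let $\tilde n$ solve Eq. (22) with the same $\gamma(r)$ but without $\tilde\nu$. As $r$ decreases, a nonnegative difference $n-\tilde n$ cannot decrease, and it becomes positive once $\tilde\nu$ contributes. If $\tilde n$ starts positive and this difference is ever positive, then $\tilde n$ reaches zero at a radius greater than $R_L$. The relation $dx=-\sqrt{r/\tilde n}\,dr$ turns this into a closing path. The closing radius can therefore be strictly increased in each of the following situations:

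- **(a)** $\nu((0,L))>0$.
- **(b)** Another path reaches the values $(R(X),\gamma(X))$, for some $0<X<L$, with a smaller positive $p$.
- **(c)** $\nu(\{0\})>0$ and $R(0)>R_0$.

In case (c), $p$ is bounded below near $x=0^+$, so $q$ is integrable up to $R(0)$. We start with $\tilde n(R(0))=0$. Since $W_0(R(0))<0$, we have $\tilde n\ge c\,(R(0)-r)$ nearby, and the initial segment has finite length.

*The supremum exceeds $R_0$.* The Einstein static universe of [6] has
$$R=\ell\cos(x/\ell),\qquad \gamma=\frac\pi2-\frac x\ell,\qquad \ell^2=\frac{2\alpha}{2-\alpha}.$$
It solves Eq. (9) with $\Lambda=\Lambda_E$. For $\Lambda<\Lambda_E$, it is a path on $[0,\pi\ell/2)$ that closes at radius zero, with $d\nu=\frac12(\Lambda_E-\Lambda)R^{3/2}dx$. Case (a) gives $R_*>0$.

If $R_0>0$, take $\nu=0$, $R(0)=R_0+\eta^{3/2}$ and $\gamma=\pi/2-\eta\varphi$, where $\varphi=\min(x,1)$ and $\eta>0$ is small. On bounded intervals, $R=R(0)+O(\eta^2)$ and $W_0(R)=O(\eta^3)$. Hence
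$$p'=\frac{\alpha\eta^2}{2\sqrt{R_0}}\Big[\tfrac12(R_0^2+2)\varphi'^2-(1+R_0^{-2})\varphi^2\Big]+o(\eta^2).$$
Thus $p$ is initially positive and returns to zero at a bounded value of $x$, where $R=R_0+\eta^{3/2}+O(\eta^2)>R_0$. In all cases, $R_*>R_0$.

*The supremum is attained.* Put $j(r)=r-\Lambda r^3/3$. By Eq. (22), $n-j$ is nondecreasing along a path. For a closing path with $R_L>0$, this gives
$$-j(R(0))\le n-j(R)\le-j(R_L).$$
Since $R(0)>R_L$, it follows that $R_L<\Lambda^{-1/2}$, $R(0)<(3/\Lambda)^{1/2}$ and $|R'|\le1$.

Restrict to paths with $R_L\ge(R_0+R_*)/2$. For these, $p$ is uniformly bounded and $E\ge c\gamma'^2-C$. Therefore
$$\int_{[x,x+1]\cap[0,L)}\gamma'^2\le C,\qquad p'\ge-C,\qquad p\le C(L-x). \tag{23}$$
The first bound gives $|\gamma-\pi/2|\le C\sqrt x$ for $x\le1$. Since $W_0\le-c$ on the range of $R$, there is a uniform $x_0>0$ such that $L>x_0$ and $p\ge cx$ on $[0,x_0]$.

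Take a maximizing sequence and pass to a subsequence whose lengths converge to $L_\infty\in[x_0,\infty]$. On compact subsets of $[0,L_\infty)$, we may assume that $R$ and $\gamma$ converge uniformly and that $\gamma'$ converges weakly in $L^2$. By Helly's theorem, we may also assume that $p$ converges almost everywhere. Lower semicontinuity of $\int P\gamma'^2/\sqrt R$ shows that the limit has the form (21), with $\nu\ge0$ and $p\ge0$.

Stop the limit at the first positive zero of $p$, or at $L_\infty$ if there is none. The resulting path closes: in the second case this follows from Eq. (23) if $L_\infty<\infty$, and from $\int p\,dx<\infty$ otherwise. It has $R\ge R_*$, so it is a maximizer.

By (a) and (c), its measure $\nu$ vanishes, and Eq. (9) holds. Replacing $\gamma$ by $\arcsin|\sin\gamma|$ changes neither $s^2$ nor $\gamma'^2$. We may therefore assume that $0\le\gamma\le\pi/2$.

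*The maximizer is static.* Fix $0<X<L$ and consider on $[0,X]$ the system
$$u'=-Np,\qquad p'=\frac{\alpha P\gamma'^2/(2N)-NW}{2\sqrt R},\qquad p(0)=0 .$$
We vary $u(0)$, the function $N$ near $1$, and $\gamma$ with its end values fixed. Small variations are again paths in the coordinate $\int N\,dx$. Indeed, $p$ stays positive near $x=0$ because $W<0$, and elsewhere by continuity.

The differential of $(u(X),p(X))$ cannot be onto $\mathbb R^2$. Otherwise the inverse function theorem would let us lower $p(X)$ at fixed $u(X)$, contrary to (b). Some nonzero covector therefore annihilates its range.

Let $a$ solve $a''+E_ua=0$, with $(a'(X),a(X))$ equal to that covector. Integrating $(a'\delta u+a\,\delta p)'$ gives
$$0=a'(0)\,\delta u(0)+\int_0^X\Big\{a\,\delta_\gamma E-\Big[a'p+a\,\frac{\frac\alpha2P\gamma'^2+W}{2\sqrt R}\Big]\delta N\Big\}dx .$$
Put $A=a/\sqrt R$. The three variations give, respectively, $A'(0)=0$, the weak form of Eq. (6), and Eq. (10). Using Eq. (9), the equation for $a$ becomes
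$$A''+\frac{A'R'+AR''}{R}=-A\Big(\Lambda+\frac\alpha2\gamma'^2-\frac{\alpha s^4}{2R^4}\Big).$$
Together with Eqs. (9) and (10), this is Eq. (11).

Since $a$ is nontrivial and $a'(0)=0$, we can normalize $A(0)=1$. Then $A$ does not depend on $X$ and is defined on all of $[0,L)$.

Suppose that $A$ has a first zero $x_1<L$. Then $A'(x_1)<0$ and $R'(x_1)<0$, so Eq. (10) gives $\gamma'^2\ge c/(x_1-x)$ just before $x_1$. This contradicts Eq. (23). Hence $A>0$, and the fields form a smooth solution on $[0,L)$.

*The solution ends at a regular horizon.* By Eq. (12), $|R'|/A$ is nondecreasing. Thus $A\le C|R'|$ for $x\ge x_0$. With Eq. (23) and $|R'|\le1$, this implies $\int^Ldx/A=\infty$, whether or not $L$ is finite.

By Eq. (6), the flux $AP\gamma'$ is nondecreasing. A nonzero limit at $L$ would make $\gamma$ unbounded, so
$$-AP\gamma'(x)=\int_x^LA\sin2\gamma\,\big(1+s^2/R^2+\gamma'^2\big)\,dx . \tag{24}$$
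Equation (10) gives $\gamma'(0)\ne0$. Hence $\gamma$ decreases to a limit $\gamma_L\in[0,\pi/2)$.

Suppose that $L=\infty$. The function $\zeta=R^2A'/A$ satisfies $\zeta'=J-\zeta^2/R^2$, and $\int_x^{x+1}|J|\le C$. If $\zeta$ were ever sufficiently negative, this Riccati equation would drive it to $-\infty$ within unit distance. So $\zeta$ is bounded below, and $\int_x^{x+1}A\ge cA(x)$. There are two possibilities.

- If $\gamma_L>0$, Eq. (24) gives $\gamma'\le-c$ for large $x$, which is impossible.
- If $\gamma_L=0$, then $\int_x^{x+1}J\to-\Lambda R_*^2<0$. This forces $\zeta\to-\infty$, which is also impossible.

Thus $L$ is finite and $J$ is integrable. By Eq. (11), $A$ is $C^1$ up to $L$. The bound $A\le C(L-x)$ gives $A(L)=0$, and uniqueness for this linear equation gives $A'(L)<0$.

Equation (24) now yields $|\gamma'(x)|\le C\int_x^L(1+\gamma'^2)$. So $\gamma'$ is bounded, and then $\gamma'=O(L-x)$. Hence $\gamma_z=\gamma'/A$ is bounded. Appendix A shows that the horizon is smooth and that $\gamma_L>0$.

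Finally, $R'=A'=0$ and $\gamma=\pi/2$ at $x=0$. The solution therefore extends smoothly to $[-L,L]$, with $R$ and $A$ even and $\gamma(-x)=\pi-\gamma(x)$. It describes two equal black holes at opposite poles of a closed space, and
$$B=1-\frac{2\gamma_L-\sin2\gamma_L}{\pi}\in(0,1).$$

Parts 1–3 prove the following statement, in which we restore the units.

**Theorem 1.** *In TEGR, a hairy black hole exists if and only if*
$$\alpha<2\qquad\text{and}\qquad 0<\Lambda<\Lambda_E=\frac{3e^2\kappa^2(2-\alpha)^2}{8\alpha}. \tag{25}$$
*Whenever these conditions hold, there is one with $0<B<1$.*

#### 4. The upper bound without symmetry

The constant $\Lambda_E$ has a topological origin, which the spectral flow proof of Llarull's theorem [14] makes visible. Let $M$ be a closed, connected, oriented maximal slice of any TEGR-Skyrme solution, and suppose that $B=\deg U\neq0$.

Twist the Dirac operator of $M$ by the connections $d+tQ$, $0\le t\le1$. The spectral flow of this family is $\pm B$ [18], so some member has a zero mode $\Psi$. In a frame adapted to the $\lambda_i$, the twisting curvature $(t^2-t)[Q_i,Q_j]$ has norm at most $\lambda_i\lambda_j/2$.

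The Hamiltonian constraint gives $\mathrm{Scal}\ge2\Lambda+2\alpha\rho$. The Lichnerowicz formula and Eq. (16) then give
$$0\ge\int_M|\nabla\Psi|^2+\tfrac14(\mathrm{Scal}-2\Sigma)|\Psi|^2\ \ge\ \int_M|\nabla\Psi|^2+\tfrac12(\Lambda-\Lambda_E)|\Psi|^2 .$$
Hence *$\Lambda\le\Lambda_E$ on every such slice*.

If $\alpha<2$ and $\Lambda=\Lambda_E$, then $\Psi$ is parallel and nowhere zero, so all the inequalities are equalities. The extrinsic curvature and the Skyrme kinetic energy vanish, and $\lambda_i=1/\ell$ for each $i$. Thus $U$ is a homothetic covering of $S^3$, and the data are those of the Einstein static universe of [6].

### B. Power law $f(T)$ gravity

Section II shows that a hairy black hole with torsion scalar $T_0$ exists exactly when the couplings (2) satisfy Eq. (25). Multiplying the resulting inequalities by $\mu$ gives the main result.

**Theorem 2.** *Let $\tau\ne0$. Every black hole has constant torsion scalar. A hairy black hole with $T=T_0$ exists if and only if $\mu=1+2\tau T_0>\alpha/2$ and*
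$$\frac{(\mu-1)^2}{8\tau}<\Lambda<\frac{(\mu-1)^2}{8\tau}+\frac{3e^2\kappa^2}{2\alpha}\Big(\mu-\frac\alpha2\Big)^2 . \tag{26}$$
*Whenever these conditions hold, there is one with $0<B<1$ and a real tetrad that is regular on both future horizons.*

This is Eq. (1). The action does not fix $T_0$, so we may also take the union of the intervals (26) over $\mu>\alpha/2$. They are nonempty and vary continuously, so their union runs from the infimum of the lower ends to the supremum of the upper ends.

Let $\alpha<2$ and define $\tau_c=\alpha/(12e^2\kappa^2)=2\pi G/(3e^2)$. The upper end of Eq. (26) is bounded above only when $-\tau_c<\tau<0$. Its maximum then lies at
$$\mu-\frac\alpha2=\frac{1-\alpha/2}{1+\tau/\tau_c}>0 .$$
The values of $\Lambda$ that admit a hairy black hole are therefore exactly these:

| Coupling | Allowed $\Lambda$ |
|---|---|
| $\tau>0$ | $\Lambda>0$ |
| $\tau=0$ | $0<\Lambda<\Lambda_E$ |
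| $-\tau_c<\tau<0$ | $\Lambda<\Lambda_E/(1+\tau/\tau_c)$ |
| $\tau\le-\tau_c$ | every real $\Lambda$ |

At fixed $T_0$, Eq. (26) tends to Eq. (25) as $\tau\to0$. The discontinuity of the table at $\tau=0$ comes from solutions whose torsion scalar diverges in that limit.

## V. Results and Discussions

We have obtained necessary and sufficient conditions on $\Lambda$ for Skyrme hair between two regular horizons, in both TEGR and quadratic $f(T)$ gravity. In TEGR, the supremum of $\Lambda$ over all such hairy solutions is the value for the Einstein static universe, and no black hole attains it. This bounds all the branches found numerically in [4]. It also shows that $\Lambda>0$ alone is not sufficient for hair.

For $\tau\ne0$ our conclusions differ from those of [9]. With $\psi=\chi=0$, the torsion scalar (13) diverges at a regular horizon, whereas Eq. (8) requires it to be bounded. That tetrad therefore admits no regular horizon for any $\Lambda$. The first algebraic horizon condition of [9] coincides with Eq. (8) when $R'$, $\gamma'$ and $A'/A$ are all set to zero, but $A'/A$ diverges at a horizon. With the general tetrad (3), the window is Eq. (1). In particular, $T_0=0$ gives fractional baryon number at arbitrarily small positive $\Lambda$ for every $\tau$, provided that $\alpha<2$.

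The classification assumes real static tetrads, $\mu>0$ and two nondegenerate horizons. It does not cover asymptotically flat or anti-de Sitter solutions, which have $\Lambda_{\rm eff}\le0$. We make no claim about the stability of the solutions constructed here.

## Appendix A: Regularity of the fields at a horizon

*Local families.* We use Proposition 1 of [19] in the following form. Consider the system
$$y\,\mathbf u_y=y\,\mathbf f(y,\mathbf u,\mathbf v),\qquad y\,\mathbf v_y=-\mathbf v+y\,\mathbf g(y,\mathbf u,\mathbf v),$$
with $\mathbf f$ and $\mathbf g$ analytic near $(0,\mathbf c,0)$. It has a local solution with $\mathbf u(0)=\mathbf c$ and $\mathbf v(0)=0$, analytic in $y$ and $\mathbf c$.

To apply this to Eq. (19) at a horizon $r_0$, put $y=r-r_0$ and
$$\mathbf u=(r,\gamma),\qquad \mathbf v=\Big(\frac ny-W,\ \frac Yy-\sin2\gamma\,(1+s^2/r^2)\Big).$$
Since $\gamma_r=rY/(Pn)$, the system has the required form whenever $W(r_0,\gamma(r_0))\ne0$. Its Taylor coefficients are determined recursively, so $\gamma(r_0)=\pi/2$ gives the solution (14).

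*Smoothness of the maximizer.* Measure $z\ge0$ from the horizon. Equations (12), (11) and (6) read
$$R_{zz}=-\frac{\alpha P\gamma_z^2}{2R},\qquad (R^2H_z)_z=2J,$$
$$\gamma_z=\frac{z}{HP}\cdot\frac1z\int_0^z\sin2\gamma\,\big(1+s^2/R^2+H\gamma_z^2\big)\,dz . \tag{A1}$$
We know that $\gamma_z$ is bounded and $H_z(0)>0$. Equation (A1) then shows that $\gamma$ is $C^1$ up to $z=0$.

Suppose that $\gamma\in C^{k+1}$. The first two equations give $R,H\in C^{k+2}$, so $H/z\in C^{k+1}$. The map $g\mapsto z^{-1}\int_0^zg$ preserves $C^{k+1}$, and the map $g\mapsto z^{-1}\int_0^zy\,g(y)\,dy$ takes $C^k$ to $C^{k+1}$. Hence Eq. (A1) gives $\gamma\in C^{k+2}$. By induction, all the fields are smooth up to the horizon.

If $\gamma$ vanished at the horizon, Eq. (A1) would give $|\gamma_z|\le C\sup_{[0,z]}|\gamma|$. This would force $\gamma\equiv0$, so $\gamma_L>0$.

## Appendix B: Torsion scalar and regular tetrads

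Let $h_a$ be the frame dual to Eq. (3), and let $\tilde R$ be the Ricci scalar. The standard relation between the two scalars [1] can be written as
$$-T=\tilde R+2\nabla\cdot v,\qquad v=\eta^{ab}(\nabla\cdot h_a)h_b .$$
For our tetrad,
$$\nabla\cdot h_0=-\frac{(AR^2\sinh\psi)'}{AR^2},\qquad \nabla\cdot h_i=\hat n^i\Big[\frac{(AR^2\cosh\psi)'}{AR^2}-\frac{2\cos\chi}{R}\Big].$$
Hence $AR^2v^x=(AR^2)'-2Z$. Combining this with
$$AR^2\tilde R=2A-2AR'^2-4ARR''-4A'RR'-2A''R^2$$
gives the torsion scalar in Eq. (5).

For a given black-hole metric, the condition $T=T_0$ is therefore
$$Z_z=\tfrac12\big(1+HR_z^2+H_zRR_z\big)+\tfrac14T_0R^2 .$$
The right side is smooth on $[z_1,z_2]$. Choose an interior point $z_0$ and integrate with $Z(z_0)=0$. Define
$$\sinh\psi=\frac{K(z_0-z)}{A},\qquad \cos\chi=\frac{Z}{R\sqrt{H+K^2(z-z_0)^2}} .$$
Since $|Z|\le C|z-z_0|$, a large constant $K$ gives $|\cos\chi|<1$. Then $\chi$ is smooth on the closed interval and $T=T_0$.

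Near $z_1$, the function $F=Ae^\psi$ is smooth and positive. In the advanced coordinate $t_+=t+\int dz/H$,
$$h^0+h^\parallel=F\,dt_+,\qquad h^0-h^\parallel=\frac{H\,dt_+-2\,dz}{F}.$$
The tetrad is thus smooth and nondegenerate on the future horizon at $z_1$. The same holds at $z_2$, using $Ae^{-\psi}$ and the retarded coordinate $t-\int dz/H$.

## References

[1] Y.-F. Cai, S. Capozziello, M. De Laurentis and E. N. Saridakis, Rep. Prog. Phys. **79**, 106901 (2016).

[2] H. Luckock and I. Moss, Phys. Lett. B **176**, 341 (1986); S. Droz, M. Heusler and N. Straumann, Phys. Lett. B **268**, 371 (1991); P. Bizoń and T. Chmaj, Phys. Lett. B **297**, 55 (1992).

[3] N. Shiiki and N. Sawado, Phys. Rev. D **71**, 104031 (2005).

[4] Y. Brihaye and T. Delsate, arXiv:hep-th/0512339.

[5] F. Canfora and H. Maeda, Phys. Rev. D **87**, 084049 (2013).

[6] E. Ayón-Beato, F. Canfora and J. Zanelli, Phys. Lett. B **752**, 201 (2016), arXiv:1509.02659.

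[7] F. Canfora, A. Giacomini and S. A. Pavluchenko, Phys. Rev. D **90**, 043516 (2014).

[8] M. S. Volkov, N. Straumann, G. Lavrelashvili, M. Heusler and O. Brodbeck, Phys. Rev. D **54**, 7243 (1996); A. N. Linden, Commun. Math. Phys. **221**, 525 (2001); P. Breitenlohner, P. Forgács and D. Maison, arXiv:gr-qc/0412067.

[9] K. K. Nair and M. T. Arun, arXiv:2307.11933.

[10] A. DeBenedictis, S. Ilijić and M. Sossich, arXiv:2202.08958; A. A. Coley, N. T. Layden and D. F. López, arXiv:2503.13215.

[11] R. Ferraro and F. Fiorini, Phys. Rev. D **84**, 083518 (2011), arXiv:1109.4209.

[12] D. F. López, A. A. Coley and R. J. van den Hoogen, arXiv:2606.22121.

[13] M. Llarull, Math. Ann. **310**, 55 (1998).

[14] Y. Li, G. Su and X. Wang, arXiv:2306.06906.

[15] M. Hohmann, L. Järv, M. Krššák and C. Pfeifer, Phys. Rev. D **100**, 084002 (2019); A. A. Coley, A. Landry, R. J. van den Hoogen and D. D. McNutt, arXiv:2402.07238.

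[16] K. Lee, V. P. Nair and E. J. Weinberg, Phys. Rev. Lett. **68**, 1100 (1992).

[17] R. Bartnik, Phys. Rev. Lett. **62**, 2346 (1989); D. Sudarsky and R. M. Wald, Phys. Rev. D **46**, 1453 (1992).

[18] M. F. Atiyah, V. K. Patodi and I. M. Singer, Math. Proc. Camb. Phil. Soc. **79**, 71 (1976).

[19] P. Breitenlohner, P. Forgács and D. Maison, Commun. Math. Phys. **163**, 141 (1994).
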